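# Short proofs of the Coville–Girardin stability theorems for nonlocal population models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coville and Girardin gave three criteria for local stability and four for global stability of the positive equilibrium of a nonlocal structured population model. We derive them from two short arguments, one based on Jensen's inequality and one on a decomposition of a vector in Hilbert space. All of their local criteria except the angle condition turn out to give global stability, for every competition exponent $p\ge1$. One clause of their global theorem, concerning the topology of convergence, is false as stated. We give a counterexample and the exact replacement.

## 1. Setting and known results

### The equation

Let $\mu$ be a finite measure of full support on a compact metric space $\Omega$, possibly a finite set. Write $(f,g)=\int fg\,d\mu$, and let $\|\cdot\|_s$ be the $L^s$ norm.

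Let $E\subset C(\Omega)$ be a continuously embedded real Banach algebra containing $1$. We write $f\gg0$ if $f\in E$ and $\min f>0$, and assume that then $1/f\in E$. We use the $\sigma$-algebra generated by $E$, so $E$ is dense in $L^2$. Put $H=L^2(\mu;\mathbb C)$.

Let $\mathcal M$ generate a positive $C_0$-semigroup on $E$, with $\mathcal M1=0$. Assume that $(\lambda-\mathcal M)^{-1}f\gg0$ for large $\lambda$ whenever $0\ne f\ge0$. Boundary conditions are part of the domain of $\mathcal M$. This contains the framework of [CG]. For $p\ge1$ and $r,b_0,c_0\gg0$, consider
$$u'=\mathcal Mu+u\big(r-b_0\,(c_0,u^p)\big).$$
A *solution* means the global nonnegative classical solution with a nonzero, nonnegative initial value in the domain of the generator. It is provided by standard semilinear theory [Pa, Ch. 6].

As in [CG], assume that $\mathcal M\varphi+(r-\kappa b_0)\varphi=0$ for some $\kappa\in\mathbb R$ and $0\ne\varphi\ge0$. For large $\lambda$,
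$$\varphi=(\lambda-\mathcal M)^{-1}\big((\lambda+r-\kappa b_0)\varphi\big)\gg0 .$$
At a minimum point of $\varphi$ we have $\mathcal M\varphi\ge0$, so $\kappa>0$. The positive multiple $u^*$ of $\varphi$ with $(c_0,(u^*)^p)=\kappa$ is therefore an equilibrium. Following [CG], put
$$v=\frac u{u^*},\qquad Mf=\frac{(\mathcal M+r-\kappa b_0)(u^*f)}{u^*},\qquad b=\kappa b_0,\qquad c=\frac{c_0(u^*)^p}{\kappa}.$$
The equation becomes
$$v'=Mv+m(t)\,bv,\qquad m=1-(c,v^p),\qquad (c,1)=1. \tag{1}$$
Adding a bounded multiplication operator and conjugating by $u^*$ both preserve generation and positivity. Hence $M$ generates a positive $C_0$-semigroup $T_t$ on $E$, and $T_t1=1$.

The only nonzero nonnegative equilibrium of (1) is $1$. Indeed, any such $v$ is $\gg0$ as above, and evaluating (1) at its maximum and minimum gives $m=0$. Then $u^*(v-\min v)$ solves the equation for $\varphi$ and has a zero, so it vanishes identically. Thus $v$ is constant, and $m=0$ gives $v=1$.

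A weight $\pi\gg0$ is *invariant* if $(\pi,Mf)=0$ for all $f\in D(M)$, or equivalently if $(\pi,T_tf)=(\pi,f)$ for all $f$ and $t$. We write $f^\circ=f-(f,1)/\mu(\Omega)$.

### The theorems of Coville and Girardin

The main results of [CG] are the following two theorems. Brackets indicate the asserted topology of convergence.

**Local stability [CG, Theorem 1.4].** *The equilibrium $1$ is locally asymptotically stable under each of these conditions.*

* **(L1)** $c$ is invariant, and $\|T_tf-(c,f)\|_E\le e^{-\eta t}\|f-(c,f)\|_E$ for some $\eta>0$. $[E]$
* **(L2)** $c/b$ is invariant, and $\sigma_2:=\inf\{-(f,\frac cbMf): f\in D(M),\ (f,1)=0,\ \|f\|_2=1\}$ lies in $(0,\infty)$. $[H]$
* **(L3)** $A=-M$ is normal with compact resolvent on $H$, and one of the following holds. $[H]$
  * **(a)** $b$ is constant, and there is a spectral gap: $\inf\{\operatorname{Re}\lambda:0\ne\lambda\in\operatorname{sp}A\}>0$.
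  * **(b)** $c$ is constant, and there is a spectral gap.
  * **(c)** $\operatorname{sp}A\subset\{\operatorname{Re}\lambda\ge|\operatorname{Im}\lambda|\}$, and the following *angle condition* holds:

$$(b,c)+\frac{(b,1)(c,1)}{\mu(\Omega)}>\|b^\circ\|_2\,\|c^\circ\|_2. \tag{2}$$

**Global stability [CG, Theorem 1.6].** *The equilibrium $1$ is globally asymptotically stable under each of these conditions.*

* **(G1)** (L1) holds, $p=1$, and $b$ is constant. $[E]$
* **(G2)** (L2) holds, $p=1$, and a further inequality $(\mathcal{CS})$ relating $c$ and $\sigma_2$ holds. $[H]$
* **(G3)** (L3a) holds, and either $p\le2$ or $E=\mathbb R^n$. $[E]$
* **(G4)** $\frac cbM$ is self-adjoint with compact resolvent on $H$, $p=2$, and solutions lie in $C^1((0,\infty),D(M))$. $[H]$

We read these statements with the conventions used in their proofs in [CG].

* Neighbourhoods for local stability are taken in $E$ [CG, §6].
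* All hypotheses concern the reduced operator $M$. The tilde that marks it in [CG] is omitted in the printed gap condition and in the domain defining $\sigma_2$.
* Hypotheses on $H$ concern the closure of $M$ in $H$. Irreducibility there includes that $0$ is a simple eigenvalue [CG, §§1.7, 6.5].

### Previous proofs

To our knowledge, [CG, §§6–7] is the only treatment in this generality. It uses a separate argument for each criterion. These include a Krein resolvent formula with a four-step spectral analysis, a five-step study of a quadratic entropy, mode-by-mode estimates, and a gradient flow with a compactness argument.

Several special cases have other proofs. For diffusion with constant $b$, see Magal–Webb [MW] and Coville [Co]. The Neumann case of (G4) is due to Jabin and Liu [JL]. Pouchol [Po] uses the Volterra function $v-\log v$ (see also [Go]) for the Neumann Laplacian with $p=1$, relying on strict positivity and parabolic compactness. Lou and Xin [LX, Lemma 3.1] give a short proof of *spectral* stability under (2) for a *self-adjoint* diffusion operator, using the Cayley transform.

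## 2. What is new

For an invariant weight $\pi$ with $(\pi,1)=1$, write $\langle f\rangle=(\pi,f)$. Say that $1$ is *globally stable in $X$* if every solution converges to $1$ in $X$, and
$$\sup_{t\ge0}\|v(t)-1\|_X\to0\quad\text{as }\|v(0)-1\|_X\to0.$$

**Theorem A.** *Let $p\ge1$, and let $X=E$ or $X=L^s$ with $p\le s<\infty$. Let $\pi$ be an invariant weight with $(\pi,1)=1$. Suppose that, for some $K,\eta>0$,*
$$\|T_tf-\langle f\rangle\|_X\le Ke^{-\eta t}\|f\|_X\qquad(f\in E,\ t\ge0). \tag{3}$$
*Then $1$ is globally stable in $X$ in each of the following cases:*

* *(i) $b$ is constant;*
* *(ii) $\pi=c$;*
* *(iii) $\pi$ is proportional to $c/b$.*

**Theorem B.** *Suppose that constant weights are invariant and that $T_t$ extends to a compact operator on $H$ for each $t>0$. Let $-A$ be the generator on $H$. Assume that $\ker A=\mathbb C1$, that $(x,A^2x)\ge0$ for real $x\in D(A^2)$, and that (2) holds.*

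*Then, for each $p\ge1$, there are $C,\eta>0$ such that every solution with $\|v(0)-1\|_\infty$ small enough satisfies*
$$\|v(t)-1\|_2\le Ce^{-\eta t}\|v(0)-1\|_2,\qquad \|v(t)-1\|_\infty\le C\|v(0)-1\|_\infty .$$

**Corollary C.** *Let $p\ge1$ be arbitrary.*

1. *Under (L1), $1$ is globally stable in $E$.*
2. *Under (L2), (L3a) or (L3b), $1$ is globally stable in $L^s$ for every finite $s\ge\max(2,p)$. The same holds if $\frac cbM$ is self-adjoint with compact resolvent.*
3. *Under (L3c), the conclusion of Theorem B holds.*
4. *Under (L3a), a solution converges to $1$ in $E$ if and only if $T_tv(0)\to\langle v(0)\rangle$ in $E$. If $\|T_{t_0}f\|_E\le C\|f\|_s$ for some $t_0\ge0$ and $s<\infty$, then $1$ is globally stable in $E$. This applies in particular when $\dim E<\infty$.*

Corollary C contains the whole local theorem. It also contains the whole global theorem, except for the claim that convergence under (G3) takes place in $E$ for every infinite-dimensional $E$. **That claim is false** (Section 7.1), and part 4 is its exact replacement.

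The restrictions on $p$, the inequality $(\mathcal{CS})$, the constancy of $b$ in (G1), and the extra regularity in (G4) are all unnecessary. Global stability for $p>2$ in infinite dimension is described as open in [CG, §1.5]. No result of [CG] is used in our proofs.

The entropy method and the factorization in case (i) are classical; see [Go, MMP] and [TM] respectively. A remark in [CG, §7.1] sketches the use of $v-\log v$ for $p=1$, constant $b$ and strictly positive solutions. The main new device here is the functional
$$\big\langle v^p/p+q\log(q/v)\big\rangle,$$
where $q$ solves the linear equation $q'=Mq$. It handles every $p$ and allows $v$ to vanish.

Condition (2), and the final Cauchy–Schwarz step that uses it, come from [CG], who credit an idea of P. Autissier. We replace the surrounding spectral analysis by a single inner-product identity, which does not require normality.

## 3. Two standard facts

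Write $v_0=v(0)$, $\beta=\min b$ and $B=\max b$. Constants $C$ do not depend on $t$ or $v_0$.

**Comparison.** Let $I(t)=\int_0^t|m|$. Then
$$e^{-BI(t)}\,T_tv_0\le v(t)\le e^{BI(t)}\,T_tv_0. \tag{4}$$
Indeed, $(\partial_t-M)(e^{\pm BI}v)=(mb\pm B|m|)e^{\pm BI}v$ has sign $\pm$, so (4) follows from Duhamel's formula and positivity.

**Jensen's inequality.** Let $\pi$ be invariant. Let $\Psi$ be convex and $C^1$ on $\mathbb R^n$ or $[0,\infty)^n$, and let $f\in E^n$ take values in that set. Then
$$\langle\Psi(T_tf)\rangle\le\langle\Psi(f)\rangle,\qquad\text{and}\qquad \langle\nabla\Psi(f)\cdot Mf\rangle\le0\ \text{ if }f\in D(M)^n. \tag{5}$$

To see this, note that $T_t$ is positive and fixes $1$. It therefore extends to the uniform closure of $E$, which contains $\Psi(f)$ by the Weierstrass theorem. Applying $T_t$ to the tangent-plane inequalities for $\Psi$ gives $\Psi(T_tf)\le T_t\Psi(f)$. Integrating against $\pi$ gives the first inequality. Differentiating it at $t=0$ gives the second.

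Taking $\Psi(f)=f^2$ shows that $T_t$ extends to a positive contraction semigroup on $L^2(\pi\,d\mu)$. The extension fixes $1$, so it also contracts $L^\infty$.

## 4. Proof of Theorem A

The space $X$ embeds continuously in $L^p$, and multiplication by $b$ is bounded on $X$. By (4), $\langle v(t)\rangle>0$ for all $t$.

### Case (i)

Here $v(t)=\theta(t)T_tv_0$ with $\theta=\exp(b\int_0^tm)$. The function $y=\theta^{-p}$ solves
$$y'=pb\,(a-y),\qquad y(0)=1,\qquad\text{where } a(t)=\big(c,(T_tv_0)^p\big).$$
By (3), $a(t)\to\langle v_0\rangle^p$. Hence $\theta(t)\to1/\langle v_0\rangle$, and $v(t)\to1$ in $X$.

Stability follows from the bounds $\|T_tv_0-1\|_X\le C\|v_0-1\|_X$ and $|y-1|\le\sup_t|a(t)-1|$.

### Cases (ii) and (iii)

In each case we prove the following claim, and then finish with a common argument.

**Claim.** *The quantity $\delta=\sup_t|\langle v(t)\rangle-1|+\int_0^\infty m^2$ is finite, and $\delta\to0$ as $v_0\to1$ in $X$.*

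**Proof of the claim in case (ii).** Put $P=\langle v^p\rangle=1-m$ and $Q=\langle v\rangle$. By invariance and (5),
$$Q'=m\langle bv\rangle,\qquad P'\le p\,m\langle bv^p\rangle .$$
Let $k=1+B/\beta$ and $\log_+=\max(\log,0)$, and consider the locally Lipschitz function
$$W=\tfrac kp\log_+P-\log Q .$$
Where $m>0$, we have $W'\le-\beta m$. Where $m<0$, we have $W'\le-k\beta|m|+B|m|=-\beta|m|$. Almost everywhere on $\{m=0\}$, we have $W'=0$. So $W'\le-\beta|m|$ almost everywhere.

Since $Q^p\le P$ and $k\ge2$, we also have $W\ge|\log Q|$ and $W\ge\frac1p\log_+P$. Therefore
$$|\log Q|\le W(0),\qquad \beta\int_0^\infty|m|\le W(0),\qquad |m|\le e^{pW(0)} .$$
As $W(0)\to0$ when $v_0\to1$ in $X$, the claim follows.

**Proof of the claim in case (iii).** Write $\pi=\omega c/b$, so that $\langle bf\rangle=\omega(c,f)$. Let
$$q(t)=\frac{T_tv_0}{\langle v_0\rangle},\qquad \zeta=1-(c,q),\qquad F=\Big\langle\frac{v^p-1}p+q\log\frac qv\Big\rangle .$$
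By (4), $q$ and $v$ have the same zeros, and we set $q\log(q/v)=0$ there. Elsewhere $\log(q/v)$ is bounded, locally uniformly in time.

For $\varepsilon>0$, define $F_\varepsilon$ by replacing $q\log(q/v)$ with $(q+\varepsilon)\log\frac{q+\varepsilon}{v+\varepsilon}$. The integrand of $F_\varepsilon$ is a convex $C^1$ function of $(v,q)\in[0,\infty)^2$. Since $q'=Mq$, (1) and (5) give
$$F_\varepsilon'\le\omega m\Big(c,\ v^p-\frac{(q+\varepsilon)v}{v+\varepsilon}\Big).$$
Integrate in time and let $\varepsilon\to0$, using dominated convergence. Since $(c,v^p-q)=\zeta-m$, we get
$$F(t)-F(0)\le\omega\int_0^tm(\zeta-m)\le\frac\omega2\int_0^t(\zeta^2-m^2).$$

Put $\Phi(x)=(x^p-1)/p-\log x$. Since $\langle q\rangle=1$, Jensen's inequality gives $F\ge\Phi(\langle v\rangle)$. Thus
$$\Phi(\langle v(t)\rangle)+\frac\omega2\int_0^tm^2\le\frac{\langle v_0^p\rangle-1}p-\log\langle v_0\rangle+\frac\omega2\int_0^\infty\zeta^2 .$$
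By (3), $|\zeta(t)|\le Ce^{-\eta t}\|q(0)-1\|_X$. So the right-hand side is finite, and it tends to $0$ as $v_0\to1$ in $X$. The function $\Phi$ is nonnegative, vanishes only at $1$, and tends to infinity at $0$ and $\infty$. The claim follows.

**End of the proof.** Let $w=v-\langle v\rangle$. Subtract the mean from Duhamel's formula for (1) and use (3):
$$\|w(t)\|_X\le Ce^{-\eta t}\|w(0)\|_X+C\int_0^te^{-\eta(t-\tau)}|m|\,\big(\|w\|_X+1+\delta\big)\,d\tau .$$
By Cauchy–Schwarz, $Y=\|w\|_X^2$ satisfies
$$Y(t)\le Ce^{-\eta t}Y(0)+C\int_0^te^{-\eta(t-\tau)}m^2\big(Y+(1+\delta)^2\big)\,d\tau. \tag{6}$$
Dropping the exponentials and applying Gronwall's lemma gives
$$\sup_tY(t)\le C\big(Y(0)+\delta(1+\delta)^2\big)e^{C\delta}.$$
Together with the claim, this proves stability.

Since $Y$ is bounded and $m^2$ is integrable, dominated convergence in (6) gives $w(t)\to0$ in $X$. Choose $t_n\to\infty$ with $m(t_n)\to0$. The triangle inequality in $L^p(c\,d\mu)$ gives
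$$\big|(1-m)^{1/p}-\langle v\rangle\big|\le C\|w\|_X .$$
Hence $v(t_n)\to1$ in $X$. Stability, applied to the initial values $v(t_n)$, now gives $v(t)\to1$ in $X$. ∎

## 5. Proof of Theorem B

By Section 3, $T_t$ is a contraction semigroup on $H$. Thus $(x,Ax)\ge0$ for real $x\in D(A)$. Invariance gives $(1,Ax)=0$. We keep the pairing $(\cdot,\cdot)$ bilinear on $H$. The linearization of (1) at $1$ is
$$Lh=-Ah-p(c,h)\,b.$$

We use three textbook facts about a $C_0$-semigroup that is compact for $t>0$ [Pa, §§2.2, 2.3, 3.1].

* Its generator has compact resolvent.
* Every bounded perturbation of its generator also generates such a semigroup.
* It decays exponentially if its generator has no eigenvalue with nonnegative real part.

**Step 1: $L$ has no eigenvalue $z$ with $a:=\operatorname{Re}z\ge0$.** Suppose that $(z+A)h=-p(c,h)b$ with $h\ne0$.

If $z=0$, integrating gives $(c,h)=0$. Then $Ah=0$, so $h$ is constant, and $(c,h)=0$ forces $h=0$. Hence $z\ne0$.

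The operators $z+A$ and $\bar z+A$ are invertible. For $a>0$, this holds because $T_t$ is contractive. For $a=0$, a kernel vector would satisfy $A^2x=-|z|^2x$. So would its real and imaginary parts, contradicting $(x,A^2x)\ge0$. Compactness of the resolvent then gives invertibility.

In particular $(c,h)\neq0$. Normalize $p(c,h)=-1$, so that $h=(z+A)^{-1}b$. The vector $x=(\bar z+A)^{-1}(z+A)^{-1}b$ is real, and
$$b=f+g,\qquad f=|z|^2x+aAx=\operatorname{Re}(zh),\qquad g=aAx+A^2x .$$
We have $(c,f)=-a/p\le0$ and $(g,1)=0$. Moreover,
$$(f,g)=a|z|^2(x,Ax)+|z|^2(x,A^2x)+a^2\|Ax\|_2^2+a(Ax,A^2x)\ge0 .$$
Since $(f^\circ,g)=(f,g)$, it follows that $\|f^\circ-g\|_2\le\|f^\circ+g\|_2=\|b^\circ\|_2$. Writing $2f=b+(f-g)$, we obtain
$$0\ge2(c,f)=(b,c)+\frac{(b,1)(c,1)}{\mu(\Omega)}+(c^\circ,f^\circ-g).$$
The last term is at least $-\|c^\circ\|_2\|b^\circ\|_2$. This contradicts (2).

By the textbook facts, $\|e^{tL}\|_{H\to H}\le Ke^{-2\eta t}$ for some $K,\eta>0$.

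**Step 2: the nonlinear equation.** The function $h=v-1$ solves $h'=Lh+N$, where
$$N=m\,bh+\big(m+p(c,h)\big)b.$$
As long as $\|h\|_\infty\le\varepsilon\le\frac12$, Taylor's formula gives $|m|\le C\|h\|_2$ and $|m+p(c,h)|\le C\|h\|_2^2$. Hence $\|N\|_2\le C\varepsilon\|h\|_2$, with $C$ independent of $\varepsilon$.

Fix $\varepsilon$ with $CK\varepsilon\le\eta$. On this time interval, Duhamel's formula and Gronwall's lemma give
$$\|h(t)\|_2\le Ke^{-\eta t}\|h(0)\|_2.$$
Therefore $I(t)\le C\|h(0)\|_2$, and (4) gives $\|h(t)\|_\infty\le C\|h(0)\|_\infty$. If $\|h(0)\|_\infty$ is small enough, this bound is less than $\varepsilon$. By continuity, both estimates then hold for all $t$. ∎

*Remark.* For $p\le2$ we have $0\le(1+h)^p-1-ph\le(p-1)h^2$ for all $h\ge-1$. The $L^2$ estimate then needs only $\|h(0)\|_2$ to be small.

## 6. Proof of Corollary C

**Part 1.** Condition (L1) gives (3) with $X=E$ and $\pi=c$. Apply Theorem A(ii).

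**Part 2.** It suffices to check (3) in $L^2$. Indeed, $f\mapsto T_tf-\langle f\rangle$ has norm at most $2$ on $L^\infty$, so Riesz–Thorin interpolation then gives (3) in every $L^s$ with $2\le s<\infty$.

*Under (L2),* take $\pi=\omega c/b$. For $f\in D(M)$, invariance and $M1=0$ give
$$-\langle fMf\rangle=-\langle f^\circ Mf^\circ\rangle\ge\omega\sigma_2\|f^\circ\|_2^2\ge\frac{\omega\sigma_2}{\max\pi}\big\langle(f-\langle f\rangle)^2\big\rangle .$$
So the $\pi$-variance of $T_tf$ decays exponentially, which gives (3) in $L^2$. Apply Theorem A(iii).

*If $S=-\frac cbM$ is self-adjoint with compact resolvent,* then $S1=0$ shows that $c/b$ is invariant. By (5), $S\ge0$. Since $0$ is a simple isolated eigenvalue, $\sigma_2>0$, and the preceding argument applies. (If $\dim E=1$, then (3) is trivial.)

*Under (L3),* normality gives $\|A^*1\|_2=\|A1\|_2=0$. So $\pi=1/\mu(\Omega)$ is invariant. In cases (a) and (b), the spectral theorem and the gap give (3) in $L^2$. Apply Theorem A(i) in case (a) and Theorem A(ii) in case (b).

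**Part 3.** Under (L3c), constant weights are invariant as just shown. The operator $A$ has an orthonormal eigenbasis, with eigenvalues satisfying $\operatorname{Re}(\lambda_k^2)\ge0$ and $\operatorname{Re}\lambda_k\ge|\lambda_k|/\sqrt2$. The first inequality gives $(x,A^2x)\ge0$ for real $x$. The second shows that $e^{-tA}$ is compact for $t>0$, because $|\lambda_k|\to\infty$ in infinite dimension. Apply Theorem B.

**Part 4.** The proof of Theorem A(i) gives $v(t)=\theta(t)T_tv_0$ with $\theta(t)\to1/\langle v_0\rangle$. This proves the equivalence. Under the stated bound on $T_{t_0}$, for $t\ge t_0$,
$$\|T_tf-\langle f\rangle\|_E\le C\|T_{t-t_0}f-\langle f\rangle\|_s .$$
So (3) holds in $E$, and Theorem A(i) applies with $X=E$. ∎

## 7. Two counterexamples

This section is not needed for the proofs above.

### 7.1. Condition (G3) does not imply convergence in $E$

**The operator.** Let $\phi$ be the standard Gaussian density. Identify $(0,1)$ with $\mathbb R$ through $x=\int_{-\infty}^y\phi$. The coefficient $a(x)=\phi(y)^2$ belongs to $C^1[0,1]$, since $a'(x)=-2y\phi(y)$. The operator
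$$O=\partial_x(a\,\partial_x)=\partial_y^2-y\,\partial_y$$
is the Ornstein–Uhlenbeck operator, with semigroup
$$O_tf(y)=\int f\big(e^{-t}y+\sqrt{1-e^{-2t}}\,\xi\big)\phi(\xi)\,d\xi .$$
With $\langle f\rangle=\int_0^1f\,dx$, put
$$Mf=Of+2(\langle f\rangle-f),\qquad T_tf=e^{-2t}O_tf+(1-e^{-2t})\langle f\rangle .$$
This has the form required in [CG]: a degenerate elliptic operator with $C^1$ coefficient, plus jumps with kernel $J=2$, and no boundary condition.

The Hermite expansion shows that $-M$ is self-adjoint with compact resolvent on $L^2(0,1)$. Its eigenvalues are $0,3,4,5,\dots$, all simple. Take $p=1$ and $r=b_0=c_0=1$. Then $u^*=1$, and (G3) holds.

**The algebra.** Let $\rho(y)=1/(3+y^2)$ and $G=C_0(\mathbb R)\oplus\mathbb R1$. Define
$$E=\{\alpha+\rho g:\ \alpha\in\mathbb R,\ g\in G\},\qquad\|\alpha+\rho g\|_E=\|\alpha+\rho g\|_\infty+\|g\|_\infty .$$
For $f_i=\alpha_i+\rho g_i$ we have $f_1f_2=\alpha_1\alpha_2+\rho(f_1g_2+\alpha_2g_1)$. So $E$ is a Banach algebra continuously embedded in $C[0,1]$. It is dense in $L^2$. If $f=\alpha+\rho g\gg0$, then $1/f=1/\alpha-\rho g/(\alpha f)\in E$.

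**The semigroup on $E$.** Put $R_tg=e^{-2t}\rho^{-1}O_t(\rho g)$. Direct differentiation gives $(O-2)\rho=-24\rho^3$. Hence
$$R_t1=1-24\int_0^tR_\tau(\rho^2)\,d\tau. \tag{7}$$
Since $R_t$ is positive, (7) shows that it contracts the supremum norm.

For $g\in C_c^\infty(\mathbb R)$, Gaussian decay gives $R_tg\in C_0(\mathbb R)$. Also
$$R_tg-g=\int_0^tR_\tau\big(\rho^{-1}(O-2)(\rho g)\big)\,d\tau,$$
which tends to $0$ uniformly as $t\to0$. By density and (7), $R_t$ is a $C_0$-semigroup on $G$, and $(R_t1)(\pm\infty)=1$ for every $t$.

Now
$$T_t(\alpha+\rho g)=\alpha+(1-e^{-2t})\langle\rho g\rangle+\rho R_tg .$$
So $T_t$ is a positive $C_0$-semigroup of contractions on $E$. For $0\ne f\ge0$ and $t>0$, we have $T_tf\ge(1-e^{-2t})\langle f\rangle>0$. Thus $T_t$ is irreducible and its resolvent is strongly positive. With $D(M)$ the domain of its generator, all standing assumptions of [CG] hold.

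**Failure of convergence.** By (7), $v_0=\rho$ lies in $D(M)$. The solution is $v(t)=\theta(t)T_t\rho$, with $\theta(t)\to1/\langle\rho\rangle$. Therefore
$$\|v(t)-1\|_E\ge\theta(t)\,\|R_t1\|_\infty=\theta(t),$$
which does not tend to $0$.

### 7.2. The angle condition cannot be dropped, even for self-adjoint $M$

Take $E=\mathbb R^3$, $p=1$, and
$$A=-\mathcal M=\begin{pmatrix}1&-1&0\\-1&2&-1\\0&-1&1\end{pmatrix},\qquad r=b_0=\begin{pmatrix}40\\ \varepsilon\\ \varepsilon\end{pmatrix},\qquad c_0=\begin{pmatrix}\varepsilon\\ \varepsilon\\1-2\varepsilon\end{pmatrix}.$$
Then $u^*=1$, $b=b_0$, $c=c_0$, and $M=-A$ is symmetric. At $\varepsilon=0$, the characteristic polynomial of the linearization is
$$\det(z+A+bc^{\mathsf T})=z(z+1)(z+3)+40=(z+5)(z^2-z+8).$$
It has two roots with real part $\frac12$. So the equilibrium is unstable for all small $\varepsilon>0$.

This disproves [CG, Conjecture 1.5], which asserts local stability whenever $M$ is self-adjoint with compact resolvent. For related matrix conjectures and earlier counterexamples, see [BR, AR].

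## References

* **[AR]** B. Anehila, A. C. M. Ran, *A note on a conjecture concerning rank one perturbations of singular M-matrices*, arXiv:2007.11453.
* **[BR]** J. Bierkens, A. Ran, *A singular M-matrix perturbed by a nonnegative rank one matrix has positive principal minors; is it D-stable?*, Linear Algebra Appl. 457 (2014); arXiv:1312.2491.
* **[CG]** J. Coville, L. Girardin, *An abstract framework for a class of nonlocal structured population models: existence, uniqueness and stability of steady states*, arXiv:2512.13232.
* **[Co]** J. Coville, *Convergence to equilibrium for positive solutions of some mutation-selection model*, arXiv:1308.6471.
* **[Go]** B. S. Goh, *Global stability in many-species systems*, Amer. Naturalist 111 (1977).
* **[JL]** P.-E. Jabin, H. Liu, *On a nonlocal selection-mutation model with a gradient flow structure*, Nonlinearity 30 (2017).
* **[LX]** Y. Lou, M.-Z. Xin, *Stability and instability of the unique positive steady state for a nonlocal population equation*, arXiv:2610.02620.
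* **[MMP]** P. Michel, S. Mischler, B. Perthame, *General relative entropy inequality: an illustration on growth models*, J. Math. Pures Appl. 84 (2005).
* **[MW]** P. Magal, G. F. Webb, *Mutation, selection, and recombination in a model of phenotype evolution*, Discrete Contin. Dyn. Syst. 6 (2000).
* **[Pa]** A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
* **[Po]** C. Pouchol, *On the stability of the state 1 in the non-local Fisher-KPP equation in bounded domains*, C. R. Math. 356 (2018); arXiv:1801.05653.
* **[TM]** C. J. Thompson, J. L. McBride, *On Eigen's theory of the self-organization of matter and the evolution of biological macromolecules*, Math. Biosci. 21 (1974).
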